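\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cyl}{Cyl}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of Systems of Exponential Sums]{The Gelfond--Khovanskii Formula and the Density of Zeros for Systems of Exponential Sums}
\author{Claude}
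\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Soprunova's conjecture that the Gelfond--Khovanskii formula extends to exponential sums with real frequencies, with a remainder of optimal order. We also show that the isolated zeros of every system of $n$ exponential sums in $\C^n$ with complex frequencies have an asymptotic density. This rests on a B\'ezout type bound that is uniform in the coefficients.
\end{abstract}

\maketitle\tableofcontents

\section{Introduction}

Gelfond and Khovanskii \cite{GelKho02} computed the sum of the values of a Laurent polynomial over the roots of $n$ Laurent equations in $n$ variables whose Newton polytopes are in general relative position. Their answer is a finite sum over the vertices of the Minkowski sum of the polytopes. After an exponential change of variables it becomes a formula for the mean value of an exponential sum over the zeros of a system with rational frequencies. Soprunova \cite[Conj.~2.3]{Sop06} conjectured that this formula is valid for all real frequencies.

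She proved that the mean value exists, and she confirmed the formula for $n=1$ \cite{Sop08} and when the frequencies of the averaged sum are incommensurate with those of the system, in which case both sides vanish \cite{Sop06}. For the constant function the formula follows from results of Gelfond \cite{Gel84} and Khovanskii \cite{Kho99}. In closely related work, Lawton and Tsikh \cite{LawTsi25} used the Gelfond--Khovanskii formula to study the Fourier transform of the zero set of systems with only real zeros.

The conjecture is part of the wider problem of describing how the zeros of such systems are distributed. For $n=1$ and complex frequencies this was done by P\'olya \cite{Pol20}. For $n\ge2$, Kazarnovskii \cite{Kaz81} found the density of the zeros under a nondegeneracy condition on the coefficients; see \cite{Kaz26} for a recent account, including averages over random coefficients. Without such a condition a system may come arbitrarily close to having a curve of zeros, at a rate governed by the arithmetic of the frequencies.

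In this paper we prove the conjecture, and we show that the density exists for every system. To state the results we need some terminology.

\begin{defi}\label{defi:main}
$(1)$ For $\alpha,z\in\C^n$ let $e_\alpha(z)=\exp(2\pi\,\alpha\cdot z)$, where $\alpha\cdot z=\sum\alpha_kz_k$. A \emph{system} is a map $F=(F_1,\dots,F_n)$ whose components are finite sums $F_j=\sum_\alpha c_{j\alpha}e_\alpha$. We write $Z(F)$ for the isolated zeros of $F$, repeated according to multiplicity.

$(2)$ Suppose that the frequencies are real. Let $\Delta_j\subset\R^n$ be the convex hull of $\{\alpha:c_{j\alpha}\ne0\}$ and let $\Delta=\Delta_1+\dots+\Delta_n$. Each face $\Phi$ of $\Delta$ is uniquely a sum of faces $\Phi_j\subset\Delta_j$. The system is \emph{developed} if no $\Delta_j$ is a point and every nonzero linear function has a unique maximum point on at least one $\Delta_j$. Then $\dim\Delta=n$, and every proper face of $\Delta$ has a vertex among its summands.

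$(3)$ For a developed system, let $\psi:\Delta\to[0,\infty)^n$ be continuous, with $\psi_j$ vanishing precisely on the faces $\Phi$ for which $\Phi_j$ is a vertex. Then $\psi^{-1}(0)$ is the set of vertices of $\Delta$, and $\psi$ maps boundary to boundary. The \emph{combinatorial coefficient} $k_A$ of a vertex $A$ is the local degree of $\psi$ at $A$ for the standard orientations. Equivalently, it is the local degree of the induced map of the boundaries. It does not depend on $\psi$ \cite{GelKho02}.

$(4)$ For a vertex $A$ of $\Delta$ write $F_1\cdots F_n=d_Ae_A(1-Q_A)$, where $d_A\in\C$ and $Q_A$ has no constant term. Given an exponential sum $G$ with real frequencies, $C_A$ denotes the constant term of the formal series
\begin{equation}\label{eq:series}
d_A^{-1}e_{-A}\,G\,\det(\partial F/\partial z)\,(1+Q_A+Q_A^2+\cdots).
\end{equation}
\end{defi}

For $X\subset\R^n$ let $X^{(t)}$ be the closed $t$-neighborhood of $X$.

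\begin{thmx}\label{thm:A}
Let $F$ be a developed system and $G$ an exponential sum, both with real frequencies. Then all zeros of $F$ are isolated, and for every bounded measurable $\Omega\subset\R^n$,
\[
\Bigl|\sum_{z\in Z(F),\ \Im z\in\Omega}G(z)-\frac{\Vol\Omega}{(-2\pi)^n}\sum_Ak_AC_A\Bigr|\le C(F,G)\Vol\,(\partial\Omega)^{(1)}.
\]
\end{thmx}

Apply this to $\lambda\Omega$ and let $\lambda\to\infty$. If $\partial\Omega$ has measure zero, the right-hand side is $o(\lambda^n)$, and we obtain the conjectured mean value $(-2\pi)^{-n}\sum k_AC_A$. Some condition on $\partial\Omega$ is needed, since the sum can be altered by removing a null set from $\Omega$. The existence theorem in \cite{Sop06} assumes that $\partial\Omega$ has box dimension less than $n$.

\begin{remark}
For a Lipschitz domain the remainder is $O(\lambda^{n-1})$, with no Diophantine assumption. The system $F_j=e^{2\pi z_j}-1$ and a cube show that this order is optimal.
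\end{remark}

Our second result has no hypothesis on the frequencies or the coefficients. A real subspace $S\subset\C^n$ is \emph{totally real} if $S\cap iS=0$.

\begin{thmx}\label{thm:B}
Let $F$ be any system with complex frequencies. There are finitely many polyhedral cones $\sigma\subset\C^n$, each spanning a totally real subspace of dimension $n$, and numbers $d_\sigma\ge0$ such that
\[
\lim_{r\to\infty}r^{-n}\sum_{z\in Z(F)}\varphi(z/r)=\sum_\sigma d_\sigma\int_\sigma\varphi(\xi)\,d\xi,\qquad \varphi\in C_c(\C^n).
\]
In particular, $F$ has $cr^n+o(r^n)$ isolated zeros in $\{|z|\le r\}$, for some $c\ge0$. The limit is unchanged if each $c_{j\alpha}$ is replaced by $\chi(\alpha)c_{j\alpha}$, where $\chi$ is any unitary character of the group generated by the frequencies.
\end{thmx}

\begin{remark}
The numbers $d_\sigma$ are given by the integral \eqref{eq:dsigma}. In contrast with Theorem~\ref{thm:A}, the convergence can be arbitrarily slow; see Example~\ref{ex:slow}.
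\end{remark}

The main tool for Theorem~\ref{thm:B} is the following bound. For a complex subspace $H\subset\C^n$ put
\[
\Cyl(a,H,r)=\{z:\ |z-a|\le r,\ \dist(z-a,H)\le1\}.
\]

\begin{thmx}\label{thm:C}
Let $\Lambda\subset\C^n$ be finite and let $H$ be a complex subspace of dimension $k$. For all $a\in\C^n$ and $r\ge1$, every system with frequencies in $\Lambda$ has at most $C(\Lambda,H)r^k$ isolated zeros in $\Cyl(a,H,r)$, counted with multiplicity. In particular it has at most $C(\Lambda)r^n$ in any ball of radius $r$.
\end{thmx}

For real frequencies the bound for balls follows from Khovanskii's theory of fewnomials \cite{Kho91}. For complex frequencies, a covering by unit balls gives only $O(r^{2n})$.

Theorem~\ref{thm:C} is proved by eliminating one variable at a time. The zeros in a cylinder lie in a bounded number of real slabs, and each slab is covered by $O(r)$ cylinders of one dimension less. For Theorem~\ref{thm:B} we divide $\C^n$ into cones on which the system has a fixed initial degeneration. If the span of a cone contains a complex line, only a small fraction of the cylinders can contain zeros, and Theorem~\ref{thm:C} disposes of these. For Theorem~\ref{thm:A} we show that the set where $F$ is small splits into components of bounded diameter. This lets us replace the sum over the zeros by the integral of a bounded form, which we deform into an explicit one.

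\section{Thin Sets and Amoebas}

We call a subset of an $N$-dimensional complex manifold \emph{thin} if it is covered by countably many locally closed complex submanifolds of dimension less than $N$. By stratification and the constant rank theorem, the image of an analytic set $X$ under a holomorphic map is thin if the map has rank less than $N$ on every complex submanifold of $X$. This holds in particular if $\dim X<N$.

\begin{lemma}\label{lem:null}
A thin set meets a totally real $C^1$ submanifold $M$ of real dimension $N$ in a null subset of $M$.
\end{lemma}
\begin{proof}
Let $Y$ be a complex submanifold. At a density point of $M\cap Y$ in $M$, the tangent space of $Y$ contains that of $M$. Hence $\dim Y=N$.
\end{proof}

In this section \emph{definable} means globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. We use the standard consequences of o-minimality: uniform finiteness and monotonicity in families, definable choice, generic smoothness, and definability of local dimension \cite{DriMil96}. We write $f\asymp g$ if $g/C\le f\le Cg$.

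\begin{lemma}\label{lem:ball}
A system with frequencies in $\Lambda$ has at most $C(\Lambda)$ isolated zeros, counted with multiplicity, in any unit ball.
\end{lemma}
\begin{proof}
A translation changes only the coefficients, so we may center the ball at $0$. The sets $\{|z|<2,\ F(z)=\zeta\}$ form a definable family, parametrized by $\zeta$ and the coefficients. Hence they have boundedly many isolated points. An isolated zero of multiplicity $m$ gives $m$ such points for generic small $\zeta$.
\end{proof}

We also need the preparation theorem \cite{LioRol97}, in the following form \cite{DriSpe02}. If $f:\R^m\times\R\to\R$ is definable, then $\R^{m+1}$ is a finite union of definable sets on each of which
\begin{equation}\label{eq:prep}
|f(u,s)|\asymp|a(u)|\,|s-\tau(u)|^q,
\end{equation}
with $q\in\Q$ and definable $a,\tau$.

We say that a family of sets $S_b\subset(0,\infty)^N$ \emph{lies in slabs} if there are a constant $C$ and a finite set $\mathcal Q\subset\Z^N\setminus\{0\}$ such that each $S_b$ is covered by at most $C$ sets of the form
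\[
\{\rho:\ |q\cdot\log\rho-c|\le C\},\qquad q\in\mathcal Q,\ c\in\R.
\]
The numbers $c$ may depend on $b$.

\begin{lemma}\label{lem:slabs}
A definable family of sets $S_b\subset(0,\infty)^N$ with empty interior lies in slabs.
\end{lemma}
\begin{proof}
We first claim that for every definable $f(b,\rho)$ there are finitely many monomials $c_i(b)\rho^{q_i}$, with $c_i(b)\ge0$ and $q_i\in\Q^N$, such that $|f|$ is comparable to one of them at each point outside a family lying in slabs. This is trivial for $N=0$. In general write $\rho=(\rho',\rho_N)$ and apply \eqref{eq:prep} with $s=\rho_N$. By induction, outside slabs, $|a|\asymp m_a$ and $|\tau|\asymp m_\tau$ for monomials in $\rho'$ from a finite list. For each nonzero $m_\tau$ remove the slab $m_\tau/C'\le\rho_N\le C'm_\tau$, with $C'$ large. At the remaining points $|\rho_N-\tau|\asymp\max(\rho_N,m_\tau)$, which proves the claim.

The lemma now follows by induction on $N$. The points $\rho'$ over which $S_b$ has an infinite fiber form a definable set with empty interior, so they lie in slabs. The rest of $S_b$ is a bounded union of graphs $\rho_N=f(b,\rho')$, and these lie in slabs by the claim.
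\end{proof}

For a single algebraic variety the next statement goes back to Bergman \cite{Ber71}. Logarithmic limit sets of real definable sets are studied in \cite{Ale13}.

\begin{prop}\label{prop:amoeba}
Let $Y_b\subset(\C^*)^N$, $N\ge1$, be a definable family of thin sets. Then the sets $S_b=\{(|w_1|,\dots,|w_N|):w\in Y_b\}$ lie in slabs.
\end{prop}
\begin{proof}
Suppose that $\log S_b$ contains a coordinate cube $Q$ of side $R$. Definable choice gives arguments $\phi(x)\in(-\pi,\pi]^N$, definable as functions of $(b,e^x)$, such that $\exp(x+i\phi(x))\in Y_b$ for $x\in Q$. The map $\phi$ is $C^1$ outside a closed null set. On each line parallel to an axis, each $\phi_j$ has at most $C_1$ intervals of monotonicity, with $C_1$ independent of $b$. Therefore
\[
\int_Q|\partial_l\phi_j|\,dx\le2\pi C_1R^{N-1}.
\]
If $R\ge R_0(N,C_1)$, there is a point near which $\phi$ is $C^1$ and $\|D\phi\|<1$. There $I+iD\phi$ is an invertible complex matrix, so $Y_b$ contains a totally real submanifold of dimension $N$. This contradicts Lemma~\ref{lem:null}.

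Thus every point of $\log S_b$ is within $R_0\sqrt N$ of the boundary of $\log S_b$. The boundary of $S_b$ in $(0,\infty)^N$ is definable with empty interior, and Lemma~\ref{lem:slabs} applies.
\end{proof}

\section{Initial Forms}\label{sec:initial}

Fix a system $F$ with $Z(F)\ne\emptyset$. Let $\Gamma\simeq\Z^N$ be the group generated by its frequencies, and let $T=\Hom(\Gamma,\C^*)\simeq(\C^*)^N$. We write $w^\alpha$ for $w(\alpha)$ and define a homomorphism $E:\C^n\to T$ by $E(z)^\alpha=e_\alpha(z)$. Since $F$ has an isolated zero, $\Gamma$ spans $\C^n$ and $E$ is an immersion. We have $F_j=P_j\circ E$ for Laurent polynomials $P_j$.

Let $I$ be the intersection of the primary components of $(P_1,\dots,P_n)$ that belong to minimal primes of height $n$, and let $V$ be its cycle. Let $W$ be the intersection of the support $|V|$ with the other irreducible components of $\{P=0\}$. Those components have codimension less than $n$, so their preimages under $E$ have no isolated points. The set $W$ has codimension greater than $n$. Near $|V|\setminus W$ the cycle $V$ is the complete intersection $P=0$. Consequently
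\begin{equation}\label{eq:zeros}
Z(F)=\{z\text{ isolated in }E^{-1}(|V|):\ E(z)\notin W\},
\end{equation}
and the multiplicity of $z$ is the intersection index of $E$ with $V$ at $z$ \cite[\S7.1]{Ful98}.

Take the closures in $\mathbb P^N$ of the scheme defined by $I$ and of $W$, and choose finite universal Gr\"obner bases of their homogeneous ideals. For each real weight, the initial forms of such a basis generate the initial ideal, which has the same Hilbert function as the ideal itself \cite[Ch.~1]{Stu96}.

Consider the real hyperplanes $\Re\,(\alpha-\beta)\cdot z=0$, where $\alpha\ne\beta$ are exponents of one basis element, together with the $2n$ real coordinate hyperplanes. They partition $\C^n$ into finitely many relatively open pointed cones. For such a cone $\sigma$, let $S$ be its real span and put
\[
H=S\cap iS,\qquad m=\dim_\R S,\qquad k=\dim_\C H,\qquad \partial\sigma=\overline\sigma\setminus\sigma.
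\]
Let $S'$ be the orthogonal complement of $H$ in $S$, of dimension $m-2k$. The complex span of $S$ has dimension $m-k\le n$. Further, let
\begin{gather*}
\Gamma_\sigma=\{\alpha\in\Gamma:\ \Re\,\alpha\cdot z=0\text{ on }S\},\\
T_\sigma=\Hom(\Gamma_\sigma,\C^*),\qquad K_\sigma=\Hom(\Gamma_\sigma,S^1).
\end{gather*}
The group $\Gamma_\sigma$ is a direct summand of $\Gamma$. Let $p:T\to T_\sigma$ be the restriction map and $E_\sigma=p\circ E$. Then $E_\sigma(S)\subset K_\sigma$, and $E_\sigma$ is trivial on $H$. We give $K_\sigma$ its Haar probability measure.

The initial forms of the basis elements for the weight $\alpha\mapsto\Re\,\alpha\cdot\xi$ are the same for all $\xi\in\sigma$. Each is a monomial times a Laurent polynomial on $T_\sigma$. So the two initial ideals define algebraic sets $X_\sigma,W_\sigma\subset T_\sigma$, possibly empty, of codimension at least $n$ and at least $n+1$ respectively. The first also defines a cycle $V_\sigma$ of codimension $n$, supported in $X_\sigma$.

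\begin{lemma}\label{lem:limit}
Let $\sigma\ne\{0\}$ and $\xi_l\in\sigma$, and suppose that
\begin{equation}\label{eq:deep}
\dist(\xi_l,\partial\sigma)\to\infty,\qquad E_\sigma(\xi_l)\to\theta\in K_\sigma.
\end{equation}
Then the cycles $E(\xi_l)^{-1}V$ converge to $p^{-1}(\theta^{-1}V_\sigma)$ as currents on $T$. The limit points in $T$ of the sets $E(\xi_l)^{-1}|V|$ and $E(\xi_l)^{-1}W$ lie in $p^{-1}(\theta^{-1}X_\sigma)$ and $p^{-1}(\theta^{-1}W_\sigma)$ respectively.
\end{lemma}
\begin{proof}
Let $g=\sum a_\alpha w^\alpha$ be a basis element and $\beta$ an exponent of its initial form. If $\alpha$ is not such an exponent, then $\Re\,(\beta-\alpha)\cdot\xi$ is positive on $\sigma$, and so it is at least $c\dist(\xi,\partial\sigma)$. Hence
\[
e_{-\beta}(\xi_l)\,g(E(\xi_l)w)\to\sum_{\alpha\text{ initial}}a_\alpha\theta^{\alpha-\beta}w^\alpha
\]
coefficientwise. This proves the assertions about limit points.

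It also shows that any limit, in the Hilbert scheme, of the translated projective schemes is contained in the corresponding translate of the initial scheme. The two have the same Hilbert polynomial, so they coincide. Finally, the map from the Hilbert scheme to the space of cycles is continuous \cite{Bar75}.
\end{proof}

\begin{lemma}\label{lem:phases}
Suppose that $m-k=n$, and let $D\subset\C^n$ be a closed ball.

$(1)$ For $\varphi\in L^1(S')$ and $g\in C(K_\sigma)$,
\[
\lim_{r\to\infty}r^{-\dim S'}\int_{S'}\varphi(\xi/r)g(E_\sigma(\xi))\,d\xi=\int_{S'}\varphi\int_{K_\sigma}g.
\]

$(2)$ If $k\ge1$, there is a closed null set $\mathcal B\subset K_\sigma$ such that $\theta E_\sigma(D)\cap X_\sigma=\emptyset$ for $\theta\notin\mathcal B$.

$(3)$ If $k=0$, there is a closed null set $\mathcal B\subset K_\sigma$ such that for $\theta\notin\mathcal B$ the map $\theta E_\sigma|_D$ avoids $W_\sigma$ and meets $X_\sigma$ only transversally, at regular points of codimension $n$.
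\end{lemma}
\begin{proof}
(1) Since $S$ spans $\C^n$ over $\C$, a nonzero $\alpha\in\Gamma_\sigma$ does not vanish on $S$. It vanishes on $H$, so it is a nonzero imaginary linear form on $S'$. For $g(\theta)=\theta^\alpha$ the statement is therefore the Riemann--Lebesgue lemma. The general case follows by uniform approximation.

(2) The exceptional $\theta$ form a compact set. It lies in the image of the map $(w,u)\mapsto wE_\sigma(u)^{-1}$ on $X_\sigma\times(\C^n/H)$. The source has dimension at most $\dim T_\sigma-k$, so the image is thin. Apply Lemma~\ref{lem:null} with $M=K_\sigma$.

(3) Consider the same map on $X_\sigma\times\C^n$. Call $(w,u)$ exceptional if $w\in W_\sigma$, or $w$ is not a regular point of codimension $n$, or the map is critical at $(w,u)$. These pairs form a closed set, so the exceptional $\theta$ form a compact set. Pairs of the first two kinds form a set of dimension less than $\dim T_\sigma$, and at pairs of the third kind the rank is less than $\dim T_\sigma$. The image is again thin.
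\end{proof}

\section{Developed Systems}\label{sec:developed}

In this section and the next, $F$ is developed and $z=x+iy$. For each proper face of $\Delta$ choose an affine function that is nonnegative on $\Delta$ and vanishes there exactly on that face. Products of these functions give a polynomial map $\psi$ as in Definition~\ref{defi:main}. Put
\[
M_j(x)=\sum_\alpha|c_{j\alpha}|e_\alpha(x),\qquad \mu_j=\frac1{2\pi}\nabla\log M_j,\qquad\mu=\mu_1+\dots+\mu_n.
\]
The moment map $\mu$ is a diffeomorphism of $\R^n$ onto the interior of $\Delta$ \cite[\S4.2]{Ful93}. It preserves orientation, since its derivative is positive definite. Fix $0<\kappa<1/4$ with $(1-\kappa)^{-n}<3/2$.

\begin{lemma}\label{lem:dominate}
For small $\eta>0$ the following hold.

$(1)$ If $\psi_j(\mu(x))\le\eta$, then $|c_{ja}|e_a(x)\ge(1-\kappa)M_j(x)$ for some vertex $a$ of $\Delta_j$. In particular $|F_j(x+iy)|\ge M_j(x)/2$ for all $y$.

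$(2)$ The set $\{\max_j\psi_j\le\eta\}\subset\Delta$ is a disjoint union of compact neighborhoods $U_A$ of the vertices $A=a_1+\dots+a_n$. For $\mu(x)\in U_A$, the vertex in $(1)$ is $a_j$.
\end{lemma}
\begin{proof}
Suppose that $\psi_j(\mu(x_l))\to0$. Along a subsequence $\mu_i(x_l)\to v_i\in\Delta_i$ for each $i$, and $\sum v_i$ lies on a face $\Phi$ with $\Phi_j=\{a\}$. Evaluating a linear function that defines $\Phi$, we get $v_j=a$. Now $\mu_j(x)$ is the barycenter of the frequencies with the weights $|c_{j\alpha}|e_\alpha(x)/M_j(x)$. As $a$ is a vertex, its weight tends to $1$. This proves (1). Part (2) follows from the same argument, since $\psi^{-1}(0)$ is the set of vertices.
\end{proof}

Fix such an $\eta$. The set $\{\min_j\psi_j\ge\eta/3\}$ is a compact subset of the interior of $\Delta$. So there is an open ball $B\subset\R^n$, centered at $0$, with
\begin{equation}\label{eq:outside}
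\min_j\psi_j(\mu(x))<\eta/3\qquad\text{for }x\notin B.
\end{equation}
For $0<\epsilon<\frac14\min_j\inf_{2B}M_j$ let
\[
\mathcal N(\epsilon)=\{z\in2B+i\R^n:\ \max_j|F_j(z)|<2\epsilon\}.
\]
By Lemma~\ref{lem:dominate}, this set and the zero set of $F$ lie in $B+i\R^n$.

The first assertion below is due to Gelfond; see \cite[\S5]{Sop06}. Quantitative coverings of the sublevel sets of maps of $\C^2$ by small balls are constructed in \cite{GolSchVod16}. Here a qualitative statement is enough.

\begin{lemma}\label{lem:components}
All zeros of $F$ are isolated. For small $\epsilon$, every connected component of $\mathcal N(\epsilon)$ has diameter less than $1$.
\end{lemma}
\begin{proof}
Let $F^*$ be any system whose coefficients have the same moduli as those of $F$. Its zeros also lie in $B+i\R^n$. On an irreducible component of its zero set, $|\exp(z\cdot z)|=\exp(|x|^2-|y|^2)$ tends to zero at infinity and so attains a maximum. By the maximum principle it is constant. The component is therefore compact, and hence a point.

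If the second assertion fails, there are $\epsilon_l\to0$ and paths in $\mathcal N(\epsilon_l)$ with diameters between $1/2$ and $1$. Translate them by imaginary vectors into a fixed bounded set. This changes only the arguments of the coefficients. Along a subsequence, the translated systems converge to some $F^*$, and the paths converge to a nondegenerate continuum on which $F^*=0$. This is impossible.
\end{proof}

\section{Residue Forms}

Fix $\epsilon$ as in Lemma~\ref{lem:components}. Let $h$ be a smooth nonincreasing function, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,\infty)$. On $2B+i\R^n$ define
\[
\chi_j^0(z)=1-h(|F_j(z)|/\epsilon),\qquad\chi_j^1(z)=h(\psi_j(\mu(x))/\eta),\qquad\omega_j=\frac{dF_j}{2\pi iF_j},
\]
and
\[
\Theta^s=(d\chi_1^s\wedge\omega_1)\wedge\dots\wedge(d\chi_n^s\wedge\omega_n),\qquad s=0,1.
\]
Both $\chi^0_j$ and $\chi_j^1$ vanish where $|F_j|<\epsilon/3$, so these forms are smooth and bounded. The form $\Theta^0$ is a smoothed residue current, as in \cite{Pas88}.

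\begin{lemma}\label{lem:trace}
The form $\Theta^0$ is nonnegative and is supported in $\mathcal N(\epsilon)$. For each component $\mathcal C$ of $\mathcal N(\epsilon)$ and each entire function $G$,
\[
\int_{\mathcal C}G\,\Theta^0=\sum_{z\in Z(F)\cap\mathcal C}G(z).
\]
\end{lemma}
\begin{proof}
The component is relatively compact in $2B+i\R^n$. So $F$ maps it properly onto the polydisk of radius $2\epsilon$, and the trace $\zeta\mapsto\sum_{z\in\mathcal C,\,F(z)=\zeta}G(z)$ is holomorphic there. The form $\Theta^0$ is the pullback under $F$ of a product of rotation invariant probability densities, each supported in $\{|\zeta_j|<\epsilon\}$. Apply the mean value property to the trace.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $G$ be an exponential sum with real frequencies. For every $u\in C_c^\infty(\R^n)$,
\[
\Bigl|\int u(y)G(z)\,\Theta^0-\frac1{(-2\pi)^n}\sum_Ak_AC_A\int u\Bigr|\le C(F,G)\|\nabla u\|_{L^1}.
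\]
\end{prop}
\begin{proof}
We have $\Theta^0-\Theta^1=d\beta$, where
\[
\beta=\sum_j(\chi_j^0-\chi_j^1)\,\omega_j\wedge\bigwedge_{i<j}(d\chi_i^1\wedge\omega_i)\wedge\bigwedge_{i>j}(d\chi_i^0\wedge\omega_i)
\]
is smooth and bounded. By \eqref{eq:outside} and Lemma~\ref{lem:dominate}, near each point with $x\in2B\setminus B$ there is an index $j$ with $\chi_j^0=\chi_j^1=1$. So $\beta$, $\Theta^0$ and $\Theta^1$ vanish there. Moreover $dG\wedge\beta=0$, because $\beta$ contains the factor $dz_1\wedge\dots\wedge dz_n$. Since $G$ is bounded on $2B+i\R^n$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\Bigl|\int uG\,(\Theta^0-\Theta^1)\Bigr|=\Bigl|\int du\wedge G\beta\Bigr|\le C\|\nabla u\|_{L^1}.
\end{equation}

The functions $\chi_j^1$ depend only on $x$, and $dx_j\wedge dz_j=i\,dx_j\wedge dy_j$. Hence
\begin{equation}\label{eq:theta1}
G\,\Theta^1=(2\pi)^{-n}\det\Bigl(\frac{\partial\chi^1}{\partial x}\Bigr)\,g(x+iy)\,dx\,dy,\qquad g=\frac{G\det(\partial F/\partial z)}{F_1\cdots F_n}.
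\end{equation}
This is supported over the union of the sets $B\cap\mu^{-1}(U_A)$.

Let $x$ belong to one of these sets. By Lemma~\ref{lem:dominate}, the moduli of the terms of $Q_A$ add up to at most $(1-\kappa)^{-n}-1<1/2$. So the series \eqref{eq:series} converges to $g$, and
\[
g=\sum_\gamma b_\gamma e_\gamma,\qquad b_0=C_A,\qquad\sum_\gamma|b_\gamma|e_\gamma(x)\le C.
\]
The frequencies of $Q_A$ lie in an open half-space, so only finitely many $\gamma$ lie in any bounded set. In particular $|\gamma|\ge c>0$ for $\gamma\ne0$. Integrating by parts in each nonconstant term, we obtain
\begin{equation}\label{eq:meany}
\int u(y)g(x+iy)\,dy=C_A\int u+O(\|\nabla u\|_{L^1}).
\end{equation}

It remains to integrate in $x$. The form $\nu=\bigwedge_jd\bigl(h(s_j/\eta)\bigr)$ has compact support in $(0,\eta)^n$ and integral $(-1)^n$. The map $\psi$ from $U_A\cap\psi^{-1}((0,\eta)^n)$ to $(0,\eta)^n$ is proper, of degree $k_A$. As $\mu$ preserves orientation,
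\begin{equation}\label{eq:degree}
\int_{\mu^{-1}(U_A)}\det\Bigl(\frac{\partial\chi^1}{\partial x}\Bigr)dx=\int_{U_A}\psi^*\nu=(-1)^nk_A.
\end{equation}
The proposition follows from \eqref{eq:stokes}--\eqref{eq:degree}.
\end{proof}

\section{Proofs of Theorems A, B, C}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use induction on $k$. The case $k=0$ is Lemma~\ref{lem:ball}. Let $k\ge1$. After changing the coefficients we may take $a=0$. Write $z=z'+z''$ with $z'\in H^\perp$ and $z''\in H$.

The restrictions to $H$ of the forms $\alpha\cdot z$, $\alpha\in\Lambda$, generate a free abelian group. Let $\lambda_1,\dots,\lambda_N$ be a basis of it and put $E_H(z'')=(e^{2\pi\lambda_l(z'')})_{l\le N}$. Then $F_j(z)=P_j(z',E_H(z''))$, where $P_j(z',w)$ is a Laurent polynomial in $w$ whose coefficients are exponential sums in $z'$.

Suppose that $z$ is a zero and that $\{P=0\}\subset H^\perp\times(\C^*)^N$ has local dimension $d$ at $(z',E_H(z''))$. The ambient manifold has dimension $n-k+N$, so the preimage $\{F=0\}$ has dimension at least $d-(N-k)$ at $z$. Thus for an isolated zero with $|z'|\le1$, the point $(z',E_H(z''))$ belongs to
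\[
X=\{(z',w):\ |z'|<2,\ P(z',w)=0,\ \dim_{(z',w)}\{P=0\}\le N-k\}.
\]
If $N<k$ there are no such zeros. Otherwise let $Y$ be the projection of $X$ to $(\C^*)^N$. It is thin, because $\dim X<N$. Since $z'$ is bounded, the sets $Y$ form a definable family, parametrized by the coefficients of $F$.

By Proposition~\ref{prop:amoeba}, the isolated zeros with $|z'|\le1$ lie in at most $C$ sets of the form
\[
\{z:\ |\Re\lambda(z'')-c|\le C\}.
\]
Here $\lambda$ is taken from a finite list of nonzero complex linear forms on $H$, and the list and $C$ depend only on $\Lambda$ and $H$. On the intersection of such a set with $\Cyl(0,H,r)$, the number $\lambda(z'')$ ranges over a rectangle with sides $O(1)$ and $O(r)$. So the intersection is covered by $O(r)$ cylinders $\Cyl(a',\ker\lambda,2r)$. By induction each of them contains $O(r^{k-1})$ points of $Z(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
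We may assume that $Z(F)\ne\emptyset$, and we use the notation of Section~\ref{sec:initial}. Call a cone \emph{principal} if $m=n$ and $k=0$.

\smallskip
(1) \emph{Cones with $m-k<n$.} The part of the $R$-neighborhood of $\sigma$ in $\{|z|\le r\}$ is covered by $O_R(r^{m-2k})$ cylinders $\Cyl(a,H,2r)$. By Theorem~\ref{thm:C} it contains $O_R(r^{m-k})=O_R(r^{n-1})$ points of $Z(F)$.

\smallskip
(2) \emph{Cones with $m-k=n$ and $k\ge1$.} We claim that for any $R,\delta>0$ there is $R'$ such that, for large $r$, at most $\delta r^n$ points $z\in Z(F)$ with $|z|\le r$ have the form
\begin{equation}\label{eq:form}
z=\xi+u,\qquad\xi\in\sigma,\quad\dist(\xi,\partial\sigma)\ge R',\quad|u|\le R.
\end{equation}

Let $\mathcal B$ be given by Lemma~\ref{lem:phases}(2) for $D=\{|u|\le R+1\}$. Choose a continuous $g:K_\sigma\to[0,1]$, equal to $1$ near $\mathcal B$, with $\int g<\delta'$. There is $R'$ such that $g(E_\sigma(\xi))=1$ whenever $\xi\in\sigma$, $\dist(\xi,\partial\sigma)\ge R'-1$ and $\xi+D$ meets $Z(F)$. Otherwise we would find a sequence as in \eqref{eq:deep} with $\theta\notin\mathcal B$, and points $u_l\to u\in D$ with $E(u_l)\in E(\xi_l)^{-1}|V|$. Lemma~\ref{lem:limit} would give $\theta E_\sigma(u)\in X_\sigma$, contrary to the choice of $\mathcal B$.

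Let $z\in Z(F)$ be as in \eqref{eq:form}, and let $\xi'$ be the projection of $\xi$ to $S'$. Recall that $E_\sigma$ is trivial on $H$. So for every $\zeta\in S'$ with $|\zeta-\xi'|\le1$ we have $g(E_\sigma(\zeta))=1$ and $\dist(z-\zeta,H)\le R+1$. For fixed $\zeta$, Theorem~\ref{thm:C} shows that at most $C_Rr^k$ points of $Z(F)$ with $|z|\le r$ satisfy the last inequality. Integrating in $\zeta$, we bound the number of points \eqref{eq:form}, for large $r$, by
\[
C_Rr^k\int_{\zeta\in S',\,|\zeta|\le2r}g(E_\sigma(\zeta))\,d\zeta\le C_R'\,\delta'r^{m-k}.
\]
Here we used Lemma~\ref{lem:phases}(1). Taking $\delta'$ small proves the claim.

\smallskip
(3) \emph{Reduction to principal cones.} Let $\Sigma_m$ be the union of the cones of dimension at most $m$. Fix $\delta>0$ and put $R_{2n}=1$. For $m=2n,\dots,n+1$ in turn, let $R_{m-1}=R_m+R'$, where $R'>0$ works in step (2), with $R=R_m$, for all cones of dimension $m$ considered there.

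Suppose that $\dist(z,\Sigma_n)>R_n$, and let $m>n$ be minimal with $\dist(z,\Sigma_m)\le R_m$. A nearest point $\xi\in\Sigma_m$ is at distance at least $R_{m-1}-R_m$ from $\Sigma_{m-1}$. So $z$ has the form \eqref{eq:form} for a cone of dimension $m$, and it is counted in step (1) or (2). The nonprincipal cones in $\Sigma_n$ all fall under step (1).

We conclude that for large $r$, all but $C\delta r^n$ points of $Z(F)$ with $|z|\le r$ are within $R_n$ of a principal cone. The constant $C$ does not depend on $\delta$.

\smallskip
(4) \emph{Principal cones.} Write $z=z_S+z_\perp$ for the real orthogonal decomposition with respect to $S$. Fix $\rho\in C_c(S)$ with $\rho\ge0$ and $\int\rho=1$. For $R>0$ let $t_R(z)=\min\bigl(1,\max(0,R+1-|z_\perp|)\bigr)$, and put
\[
\rho_R(z)=\rho(z_S)t_R(z),\qquad f(\xi)=\sum_{z\in Z(F)}\rho_R(z-\xi),\quad\xi\in\sigma.
\]
The function $f$ is bounded by Lemma~\ref{lem:ball}. Let $D$ be a closed ball containing the support of $\rho_R$ in its interior, and let $\mathcal B$ be given by Lemma~\ref{lem:phases}(3). Denote by $Z_\sigma(\theta)$ the isolated solutions $u$ of $\theta E_\sigma(u)\in|V_\sigma|$, counted with their intersection indices. By transversality, the function
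\[
f_\infty(\theta)=\sum_{u\in Z_\sigma(\theta)}\rho_R(u)
\]
is continuous on $K_\sigma\setminus\mathcal B$.

Suppose that \eqref{eq:deep} holds with $\theta\notin\mathcal B$. By Lemma~\ref{lem:limit}, for large $l$ the solutions $u\in D$ of $E(\xi_l+u)\in|V|$ lie in arbitrarily small balls around the finitely many solutions in $D$ of $\theta E_\sigma(u)\in X_\sigma$, and none of them has $E(\xi_l+u)\in W$. In each such ball interior to $D$ they form a compact analytic set, which is therefore finite. Their total intersection index equals that of the limit cycle, by the continuity of proper intersections \cite[\S12]{Chi89}. In view of \eqref{eq:zeros},
\begin{equation}\label{eq:conv}
f(\xi_l)\to f_\infty(\theta).
\end{equation}
Every $\theta$ arises as in \eqref{eq:deep}, by Lemma~\ref{lem:phases}(1). So $f_\infty\le\sup f$ outside $\mathcal B$.

Take $g$ as in step (2), for the present set $\mathcal B$. By \eqref{eq:conv} and compactness,
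\[
\bigl(1-g(E_\sigma(\xi))\bigr)\bigl(f(\xi)-f_\infty(E_\sigma(\xi))\bigr)\to0\qquad\text{as }\dist(\xi,\partial\sigma)\to\infty.
\]
Apply Lemma~\ref{lem:phases}(1) to the continuous functions $(1-g)f_\infty$ and $g$, and let $\int g\to0$. We obtain
\begin{equation}\label{eq:average}
r^{-n}\int_\sigma\varphi(\xi/r)f(\xi)\,d\xi\to d_\sigma(R)\int_\sigma\varphi,\qquad d_\sigma(R)=\int_{K_\sigma}f_\infty.
\end{equation}
On the other hand, the uniform continuity of $\varphi$ and Lemma~\ref{lem:ball} give
\begin{equation}\label{eq:unfold}
\int_\sigma\varphi(\xi/r)f(\xi)\,d\xi=\sum_{z\in Z(F),\ z_S\in\sigma}t_R(z)\varphi(z/r)+o(r^n).
\end{equation}

\smallskip
(5) \emph{Conclusion.} The numbers $d_\sigma(R)$ increase with $R$. They are bounded, by \eqref{eq:average}, \eqref{eq:unfold} and Theorem~\ref{thm:C}. Their limit is
\begin{equation}\label{eq:dsigma}
d_\sigma=\int_{K_\sigma}\ \sum_{u\in Z_\sigma(\theta)}\rho(u_S)\,d\theta.
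\end{equation}

Fix $R\ge R_n$. Outside a bounded neighborhood of $\Sigma_{n-1}$, the $(R+1)$-neighborhoods of the principal cones are disjoint, and a point within $R$ of a principal cone $\sigma$ has $z_S\in\sigma$. The excluded neighborhood contributes $O(r^{n-1})$ points by step (1). Summing \eqref{eq:unfold} over $\sigma$ and using step (3), we get
\[
\limsup_{r\to\infty}\Bigl|r^{-n}\sum_{z\in Z(F)}\varphi(z/r)-\sum_\sigma d_\sigma(R)\int_\sigma\varphi\Bigr|\le C(F,\varphi)\delta.
\]
Let $R\to\infty$ and then $\delta\to0$.

Finally, twisting the coefficients by a unitary character $\chi$ replaces $V$ by $\chi^{-1}V$. The cones may be kept the same, and $V_\sigma$ is translated by an element of $K_\sigma$. This does not change \eqref{eq:dsigma}.
\end{proof}

The following example shows that Theorem~\ref{thm:B} admits no rate of convergence, even for real frequencies.

\begin{example}\label{ex:slow}
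Let $\alpha$ be irrational and
\[
F_1=e^{2\pi z_1}-1,\qquad F_2=e^{2\pi z_2}-e^{2\pi\alpha z_1}+1.
\]
The zeros are simple and are given by
\[
z_1=ik,\qquad z_2=\frac1{2\pi}\log(e^{2\pi i\alpha k}-1)+il,\qquad k,l\in\Z,\ k\ne0.
\]
Since $\alpha k$ is equidistributed modulo $1$, the number $N(r)$ of zeros with $|z|\le r$ is $\pi r^2+o(r^2)$. However, if $2\pi r|\alpha-p/q|<e^{-2\pi r}$, then no multiple $k$ of $q$ contributes, and
\[
N(r)\le\pi r^2(1-1/q)+O(r)
\]
with an absolute constant. Given any function $\delta(r)\to0$, construct the continued fraction of $\alpha$ inductively. After a convergent $p/q$, choose $r>q^2$ with $\delta(r)<1/q$, and then take the next partial quotient large enough for the above inequality to hold. Then $\pi r^2-N(r)>\delta(r)r^2$ along a sequence $r\to\infty$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The zeros are isolated by Lemma~\ref{lem:components}. Put $v=\Vol\,(\partial\Omega)^{(1)}$. Let $u$ be the convolution of the indicator function $1_\Omega$ with a fixed smooth probability density supported in $\{|y|\le1/2\}$. Then
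\[
\int u=\Vol\Omega,\qquad\|\nabla u\|_{L^1}\le Cv,\qquad u=1_\Omega\ \text{ outside }(\partial\Omega)^{(1)}.
\]
By Proposition~\ref{prop:smooth}, it suffices to show that
\begin{equation}\label{eq:last}
\Bigl|\int uG\,\Theta^0-\sum_{z\in Z(F),\ \Im z\in\Omega}G(z)\Bigr|\le Cv.
\end{equation}

We compare the two terms on each component $\mathcal C$ of $\mathcal N(\epsilon)$. If $\Im\mathcal C$ does not meet $(\partial\Omega)^{(1)}$, then $u$ and $1_\Omega$ are equal to the same constant on this connected set. The two contributions then agree by Lemma~\ref{lem:trace}.

Otherwise $\Im\mathcal C\subset(\partial\Omega)^{(2)}$, by Lemma~\ref{lem:components}. Since $G$ is bounded and $\Theta^0\ge0$, Lemma~\ref{lem:trace} applied to the constant function bounds both contributions by $C\,\#(Z(F)\cap\mathcal C)$. A maximal $1$-separated subset of $\partial\Omega$ has $O(v)$ points, so $B+i(\partial\Omega)^{(2)}$ is covered by $O(v)$ unit balls. By Lemma~\ref{lem:ball} it contains $O(v)$ zeros, and \eqref{eq:last} follows.
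\end{proof}

\end{document}
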